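\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\rn}[1]{\mathbb{R}^{#1}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\mathrm{WF}_{A}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[The Broken Ray Transform with a Small Measurement Set]{The Broken Ray Transform with Flat Reflecting Boundary and an Arbitrarily Small Measurement Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{44A12, 53C65, 35A27, 37C83}
\keywords{inverse problems, integral geometry, microlocal analysis, polyhedral billiards}

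\begin{document}

\begin{abstract}
We consider the attenuated broken ray transform on a bounded convex domain in $\rn{n}$, $n\geq 2$. Rays begin and end on an open set $E$ of the boundary and reflect on the rest of it, which lies in finitely many hyperplanes. We prove that for every nonempty $E$ and every analytic attenuation, the transform determines each integrable function that vanishes near the reflecting part. This covers all convex polytopes, with $E$ an arbitrarily small piece of one face, and removes the visibility hypothesis from a theorem of Hubenthal. The main new step is a recurrence property of billiards: in almost every pencil of parallel rays leaving a window, all but finitely many rays return to it. When $n\geq3$ and the boundary is $C^1$, we remove the support condition as well. We then obtain Lipschitz stability up to the boundary, from a bounded number of reflections, for all attenuations that are $L^\infty$-close to an analytic one.
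\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

This paper concerns the recovery of a function from its integrals along billiard trajectories when only a small part of the boundary is accessible. The model for the problem is the weighted x-ray transform
\begin{equation*}
X_{w}f(\ell)=\int_{\ell}w(x,\theta)f(x)\,ds,
\end{equation*}
where $\ell$ is an oriented line with direction $\theta$. For $w=1$ its inversion is classical \cite{natterer}, and for weights coming from an isotropic attenuation there is Novikov's formula \cite{novikov}. A general smooth positive weight can have a kernel \cite{boman}. For analytic weights, Boman and Quinto \cite{BQ} proved support theorems by combining analytic microlocal regularity with the microlocal Holmgren theorem. Frigyik, Stefanov, and Uhlmann \cite{FSU} obtained injectivity and stability for analytic families of curves and their perturbations, and Mazzucchelli, Salo, and Tzou \cite{MST} have treated general analytic double fibrations.

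In the broken ray transform, measurements are made on an open subset $E$ of the boundary of a domain $\Omega$. A ray enters through $E$, bounces off $\partial\Omega\setminus E$, and is recorded when it reaches $E$ again. Kenig and Salo \cite{KS} were led to this transform by the Calder\'on problem with partial data, and Eskin \cite{eskin} by inverse problems in domains with obstacles. One convex obstacle can be handled by energy identities \cite{IS,IP}. In the disc there is uniqueness for functions that are quasianalytic in the angle \cite{Idisc}, although curved mirrors can make singularities cancel \cite{zhang}. See \cite{JR} for a survey.

For flat mirrors we know of two kinds of results. Ilmavirta \cite{Irefl} glues finitely many reflected copies of $\Omega$ together and inverts an x-ray transform on the result. This needs no condition on the support, but it needs a special arrangement of mirrors, such as two adjacent sides of a polygon or three adjacent faces of a cube. Hubenthal, first for the square \cite{Hsquare} and then in $n$ dimensions \cite{Hflat}, unfolds one beam of rays at a time. This allows general flat mirrors, and gives injectivity and stability for functions compactly supported in the \emph{visible set}, where every covector is conormal to some broken ray. The unfolded weight is assumed analytic, so the attenuation has to continue analytically into its own mirror image. For small $E$ the visible set can be empty, as happens for a cube with $E$ inside one face.

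We show that visibility is not needed for uniqueness. Any nonempty $E$ will do, and so will any analytic attenuation. As in \cite{BQ}, it is enough to find one broken ray that avoids the corners and just touches the support of $f$. There are many lines from $E$ that touch the support. The difficulty is that they form a set of measure zero, so the Poincar\'e recurrence theorem does not say that any of them comes back to $E$. We therefore prove a finer recurrence statement, Proposition \ref{prop:return}, valid in every convex polytope. It counts the rays that hit a corner by averaging over directions. Such averages were used for polygons by Gutkin and Rams \cite{GR} to bound the growth of this count with time. Our observation is that the count stays finite over all time if each ray is stopped at its first return.

The results are stated in \S\ref{sec:mainresults}, together with examples showing which hypotheses are needed. Injectivity is proved in \S\ref{sec:injective}. In \S\ref{sec:stability} we turn to domains with $C^1$ boundary in dimension $n\geq3$, prove stability on the whole domain, and extend it to rough perturbations of the attenuation.

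\section{Statement of Main Results \label{sec:mainresults}}

Throughout, $\Omega\subset\rn{n}$, $n\geq2$, is a bounded open convex set and $E\subset\partial\Omega$ is nonempty and relatively open. We assume that the reflecting part
\begin{equation*}
R:=\partial\Omega\setminus E
\end{equation*}
lies in finitely many supporting hyperplanes $H_1,\dots,H_N$ of $\Omega$. (A hyperplane through $\Omega$ meets $\partial\Omega$ in a null set, so allowing such hyperplanes would change nothing.) Unknown functions are extended by zero to $\rn{n}$, and their supports and Sobolev norms are taken there.

The space of oriented lines carries the measure $d\ell=dy\,d\theta$, where $\theta\in\sph$ and $y\in\theta^\perp$. It is invariant under isometries. If a line through $\Omega$ is identified with its entry vector $(x,\theta)$, it becomes the usual measure $|\nu(x)\cdot\theta|\,dS(x)\,d\theta$.

Let $\Gamma_-(E)$ be the set of lines that enter $\Omega$ at a point of $E$. Each $\ell\in\Gamma_-(E)$ starts a trajectory, which is reflected in $H_i$ when it meets $R\cap H_i$. We discard it if it meets $R$ at a point lying on two of the hyperplanes. If it reaches $E$ after finitely many reflections, we stop it there and call it the \emph{broken ray} $\gamma_\ell$. Write $\Gamma^M$ for the set of $\ell$ whose broken ray has at most $M$ reflections. By Poincar\'e recurrence, $\bigcup_M\Gamma^M$ has full measure in $\Gamma_-(E)$.

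For a bounded measurable attenuation $\sigma(x,\theta)$ and a unit speed curve $\gamma$ of length $L$, put
\begin{equation*}
\mathcal{I}_\sigma f(\gamma)=\int_0^L\exp\Big(-\int_0^s\sigma(\gamma(\tau),\dot\gamma(\tau))\,d\tau\Big)f(\gamma(s))\,ds .
\end{equation*}
The broken ray transform is $I_{\sigma,E}f(\ell):=\mathcal{I}_\sigma f(\gamma_\ell)$. For $f\in L^1(\Omega)$ it is defined almost everywhere. If $\ell_0=\ell,\ell_1,\dots$ are the lines carrying the chords of $\gamma_\ell$, then
\begin{equation}\label{eq:chords}
\begin{gathered}
I_{\sigma,E}f(\ell)=\sum_j c_j(\ell)\,X_{w_\sigma}f(\ell_j),\\
w_\sigma(x,\theta)=\chi(x)\exp\Big(-\int_0^\infty (1_\Omega\sigma)(x-\tau\theta,\theta)\,d\tau\Big).
\end{gathered}
\end{equation}
Here $c_j$ is the attenuation factor of the first $j$ chords, and $\chi\in C_0^\infty(\rn{n})$ equals $1$ on $\Omega$. On $\Gamma^M$ each map $\ell\mapsto\ell_j$ is given piecewise by finitely many isometries. Hence $I_{\sigma,E}:L^2(\Omega)\to L^2(\Gamma^M)$ is bounded and depends continuously, in operator norm, on $\sigma\in L^\infty$.

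We call $\sigma$ \emph{analytic} if it extends to a real analytic function on $\Omega'\times\sph$ for some neighborhood $\Omega'$ of $\ol\Omega$. No compatibility with the reflections is required. Given such a $\sigma$, fix a bounded open convex polytope $P$ that lies on one side of each $H_i$ and satisfies $\Omega\subset P$ and $\ol P\subset\Omega'$. Then $R\subset\partial P$. Moreover $R\neq\partial P$, since otherwise $P=\Omega$ and $E=\emptyset$. Let $\Lambda$ be the union of the faces of $P$ of dimension at most $n-2$.

\begin{definition}
A \emph{path} is a billiard trajectory of $P$ with finitely many reflections, none of them in $\Lambda$, whose endpoints lie in $\ol P\setminus(\Omega\cup R)$.
\end{definition}

The data control the integrals over paths. This is the concatenation argument of \cite[Lemma 5]{Irefl}.

\begin{lemma}\label{lemma:concat}
Let $f\in L^1(\Omega)$. There is a null set of lines with the following property. If a path $\gamma$ of length $L$ has its segments on lines $\ell_0,\dots,\ell_m$ outside this set, then
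\begin{equation*}
|\mathcal{I}_\sigma f(\gamma)|\leq e^{L\|\sigma\|_\infty}\sum_{j:\,\ell_j\in\Gamma^m}|I_{\sigma,E}f(\ell_j)|,
\end{equation*}
where the norm of $\sigma$ is taken over $\ol P\times\sph$.
\end{lemma}

\begin{proof}
Exclude the lines on which $f$ is not integrable and those that meet $\ol\Omega$ but not $\Omega$. Cut $\gamma$ at each reflection point outside $R$. Every piece is a path that reflects only in $R$. At such a reflection the facet of $P$ lies in the corresponding $H_i$, so the two reflection laws agree.

Consider a piece that meets $\Omega$. None of its segments has an endpoint in $\Omega$, so each contains a full chord of $\Omega$. The first chord begins in $E$. Otherwise it would begin in $R\subset\partial P$, hence at the initial point of the piece, which is not in $R$. In the same way the last chord ends in $E$. The part of the piece in $\ol\Omega$ is thus a broken ray $\gamma_{\ell_j}$ with $\ell_j\in\Gamma^m$. It contributes $I_{\sigma,E}f(\ell_j)$ times the attenuation factor of the preceding part of $\gamma$.
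\end{proof}

Next we unfold, as in \cite{Hflat}. Write $x=(x',x_n)$, $\langle v\rangle=(1+|v|^2)^{1/2}$, and
\begin{equation*}
\ell(y,v)=\{(y+tv,t)\,|\,t\in\mathbb{R}\},\qquad y,v\in\rn{n-1}.
\end{equation*}
In these coordinates $d\ell=\langle v\rangle^{-n-1}dy\,dv$. Take a path with $m$ reflections and both endpoints in $\partial P\setminus R$. Choose Euclidean coordinates in which its first segment lies on $\ell(0,0)$ and has the origin in its interior. Since $R$ is closed, each line in a small neighborhood $\mathcal{U}$ of $\ell(0,0)$ starts a path of the same kind, reflecting in the same $m$ facets. We call $\mathcal{U}$ a \emph{beam}.

Let $r_1,\dots,r_m$ be the reflections in these facets, $g_0=\mathrm{Id}$ and $g_j=r_1\circ\cdots\circ r_j$. A line $\ell(y,v)\in\mathcal{U}$ meets the convex sets $g_j\ol P$ in consecutive parameter intervals $[t_j,t_{j+1}]$ of positive length, and $t_1,\dots,t_m$ are analytic in $(y,v)$. Put $f_j=f\circ g_j^{-1}$ and
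\begin{equation}\label{eq:J}
Jf(y,v)=\sum_{j=0}^m\int\kappa_j(y,v,t)f_j(y+tv,t)\,dt .
\end{equation}
Here, for $t\in[t_j,t_{j+1}]$, the weight $\kappa_j$ is $\langle v\rangle$ times the attenuation factor along the path from parameter $0$ to parameter $t$. Its exponent is a sum of integrals of analytic functions between analytic limits. After shrinking $\mathcal{U}$, each $\kappa_j$ therefore extends to a nowhere vanishing analytic function on $\mathcal{U}\times\Delta_j$, where $\Delta_j$ is an open interval containing $[t_j,t_{j+1}]$ for all lines in $\mathcal U$. So \eqref{eq:J} defines a continuous map from distributions supported in $\ol P$ to $\mathcal{D}'(\mathcal{U})$. For $f\in L^1(\Omega)$, $Jf$ is a bounded multiple of the integral over the path, and Lemma \ref{lemma:concat} gives
\begin{equation}\label{eq:Jbound}
|Jf(\ell)|\leq C\sum_{j=0}^m\big(1_{\Gamma^m}|I_{\sigma,E}f|\big)(g_j^{-1}\ell)\quad\text{for almost every }\ell\in\mathcal{U}.
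\end{equation}

In \cite[Theorem 1]{Hflat}, the boundary is smooth, the unfolded weight is analytic, and injectivity is obtained on $L^2(\mathcal{M}_0)$ for $\mathcal{M}_0\Subset\mathcal{M}$. The visible set $\mathcal{M}$ consists of the $x\in\Omega$ at which every covector is conormal to a regular broken ray with at most a prescribed number of reflections. Our main result makes no reference to $\mathcal{M}$.

\begin{theorem}\label{thm:injective}
Let $\Omega$ and $E$ be as above and let $\sigma$ be analytic.
\begin{enumerate}
\item[(a)] If $f\in L^1(\Omega)$ vanishes near $\partial\Omega\setminus E$ and $I_{\sigma,E}f=0$ almost everywhere, then $f=0$. In particular, $I_{\sigma,E}$ is injective on $L^1(K)$ for every compact $K\subset\Omega$.
\item[(b)] If $n=2$, then for every compact $K\subset\Omega$ there is an $M$ such that the restriction of $I_{\sigma,E}f$ to $\Gamma^M$ determines $f\in L^1(K)$.
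\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:generic}
For all $\sigma$ in a dense $G_\delta$ subset of $C(\ol\Omega\times\sph)$, the transform $I_{\sigma,E}$ is injective on $L^2(K)$ for every compact $K\subset\Omega$.
\end{corollary}

For the smooth domains of \cite{Hflat}, more is true once $n\geq3$.

\begin{theorem}\label{thm:stability}
Suppose in addition that $n\geq3$ and that $\partial\Omega$ is $C^1$. Let $\sigma_0$ be analytic. There are $M\in\mathbb{N}$ and $\delta,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] The restriction of $I_{\sigma_0,E}f$ to $\Gamma^M$ determines every $f\in L^1(\Omega)$.
\item[(b)] If $\|\sigma-\sigma_0\|_{L^\infty(\Omega\times\sph)}\leq\delta$, then for all $f\in L^2(\Omega)$,
\begin{equation}\label{eq:stability}
\frac1C\|f\|_{H^{-1/2}(\rn{n})}\leq\|I_{\sigma,E}f\|_{L^2(\Gamma^M)}\leq C\|f\|_{H^{-1/2}(\rn{n})}.
\end{equation}
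\end{enumerate}
\end{theorem}

Since polynomials are analytic, an estimate \eqref{eq:stability} holds for each $\sigma$ in an open dense subset of $C(\ol\Omega\times\sph)$. The corresponding result \cite[Theorem 2]{Hflat} is an $L^2$--$H^1$ estimate for the normal operator. It applies to functions supported in $\mathcal{M}_0\Subset\mathcal{M}$ and to perturbations that are small in $C^2$.

\begin{example}
Let $\Omega=(0,1)^n$ and let $E$ be an open subset of the face $x_n=0$. Along a broken ray $|\theta_n|$ is a nonzero constant, so no covector $(x,e_n)$ is conormal to one, and $\mathcal{M}=\emptyset$. Theorem \ref{thm:injective} nevertheless gives uniqueness for all compactly supported integrable functions. In the same way, the invisible covectors found in \cite[Example 1]{Hflat}, where $E$ just fails to contain three adjacent faces, produce no kernel in this class.
\end{example}

\begin{example}\label{ex:kernel}
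The following is the reflecting tube counterexample of \cite{Irefl}. Keep the cube and $E$ as above, let $\sigma=0$, and put $f(x)=G'(x_n)$ in $\Omega$, where $0\neq G\in C_0^\infty(\frac13,\frac23)$. The integral of $f$ over a segment with $\theta_n\neq0$ is the increment of $G(x_n)/\theta_n$. This quantity is unchanged by each reflection and vanishes on $E$, so $I_{0,E}f=0$. Thus the support condition cannot be dropped from Theorem \ref{thm:injective}, nor the $C^1$ condition from Theorem \ref{thm:stability}. The same $f$ works for a square with slightly rounded corners, where $E$ consists of the four rounded arcs. So Theorem \ref{thm:stability} fails for $n=2$.
\end{example}

\section{Injectivity of $I_{\sigma,E}$ for an Arbitrary Open Set $E$ \label{sec:injective}}

We first show that a path cannot just touch the support of a function with vanishing data. We then show that some path does.

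\subsection{Analytic Regularity Along a Path}

We use two known results. The first is \cite[Theorem 1.2]{MST} in the case of straight lines. Earlier versions are in \cite{BQ} and \cite[Proposition 1]{FSU}.

\begin{known}\label{known:A}
Let $F\in\mathcal{E}'(\rn{n})$, and let $\Delta$ be an open interval containing all $t$ with $(0,t)\in\supp F$. Let $\kappa(y,v,t)$ be analytic and nowhere zero for $(y,v)$ near $(0,0)$ and $t\in\Delta$, and put
\begin{equation*}
u(y,v)=\int_\Delta\kappa(y,v,t)F(y+tv,t)\,dt .
\end{equation*}
If $t_*\in\Delta$, $\zeta\in\rn{n-1}\setminus0$ and $(0,0;\zeta,t_*\zeta)\notin\WF(u)$, then $(0,t_*;\zeta,0)\notin\WF(F)$.
\end{known}

To obtain this form, cut $F$ off to a thin cylinder about the axis. The Bolker condition required in \cite{MST} holds because $(x,v,\zeta)\mapsto(x'-x_nv,v;\zeta,x_n\zeta)$ is an injective immersion for $\zeta\neq0$. The second result is the microlocal Holmgren theorem \cite[Theorem 8.5.6]{hormander}.

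\begin{known}\label{known:B}
Let $F$ be a distribution and $\phi$ a real valued analytic function. If $\phi|_{\supp F}$ attains its maximum at $x$ and $d\phi(x)\neq0$, then $(x,\pm d\phi(x))\in\WF(F)$.
\end{known}

The next proposition is a version of \cite[Proposition 1]{Hflat} in which the weight need only be analytic on each segment separately.

\begin{proposition}\label{prop:microlocal}
Let $f$ be a distribution supported in $\ol P$, and suppose that $Jf=0$ on a beam about a path $\gamma$. Suppose that $\gamma$ passes through $x$ in the direction $\theta$ at a time which is not a time of reflection; the endpoints are allowed. Then $(x,\xi)\notin\WF(f)$ for all nonzero $\xi\perp\theta$.
\end{proposition}

\begin{proof}
Let $u_j$ be the $j$th term of \eqref{eq:J}. It is obtained from $f_j$ by pulling back under the analytic submersion $(y,v,t)\mapsto(y+tv,t)$, multiplying by an analytic function, and integrating in $t$. By the rules for these operations \cite[\S8.5]{hormander}, every covector of $\WF(u_j)$ over $(0,0)$ has the form $(\zeta,t\zeta)$ with $(0,t)\in\supp f_j$. In particular $t\in[t_j,t_{j+1}]$.

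Let $x$ lie on the $k$th segment. The isometry $g_k$ takes $(x,\xi)$ to a covector $(0,t_*;\zeta,0)$, where $t_*$ lies in $[t_k,t_{k+1}]$ and in none of the other intervals. Hence $(0,0;\zeta,t_*\zeta)\notin\WF(u_j)$ for $j\neq k$. Since $\sum_ju_j=0$, this also holds for $j=k$. Theorem \ref{known:A} gives $(0,t_*;\zeta,0)\notin\WF(f_k)$, which is the claim.
\end{proof}

\begin{lemma}\label{lemma:shadow}
Let $f$ and $\gamma$ be as in Proposition \ref{prop:microlocal}, and suppose that no reflection point of $\gamma$ lies in $S=\supp f$. If the first line $\ell_0$ of $\gamma$ meets $S$, then so does every line parallel and sufficiently close to $\ell_0$.
\end{lemma}

\begin{proof}
Use the coordinates of the beam, and let $S'\subset\rn{n-1}$ be the projection of $S$ along $\ell_0$. It is compact and contains $0$. Suppose that $y_1\notin S'$, and let $y_2$ be a point of $S'$ nearest to $y_1$. Then $|y_2|\leq2|y_1|$. If $|y_1|$ is small, $\ell(y_2,0)$ belongs to the beam and the reflection points of its path lie outside $S$. Choose $x=(y_2,t)\in S$. Proposition \ref{prop:microlocal}, applied to this path, gives $(x;y_2-y_1,0)\notin\WF(f)$. But the function $z\mapsto-|z'-y_1|^2$ attains its maximum over $S$ at $x$. This contradicts Theorem \ref{known:B}.
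\end{proof}

\subsection{Recurrence for Pencils of Parallel Rays}

We now use coordinates in which $P\subset\{x_n>0\}$ has a facet in $\{x_n=0\}$. Let
\begin{equation*}
W=(-a,a)^{n-1}\times\{0\}
\end{equation*}
be a \emph{window} whose closure lies in the relative interior of this facet. Put $\Lambda_W=\Lambda\cup\partial W$, with the boundary taken in the facet. Follow the trajectory that enters $P$ along $\ell(y,v)$, $y\in(-a,a)^{n-1}$, until it next meets $W\cup\Lambda_W$. We call the line \emph{returning} if this happens in $W$, \emph{singular} if it happens in $\Lambda_W$, and \emph{trapped} if it never happens.

Write $y=(s,y'')$ and $v=(v_1,v'')$, where $y'',v''\in\rn{n-2}$ are absent if $n=2$. The \emph{pencil} with parameter $(y'',v)$ is the family of parallel lines $\ell_s=\ell((s,y''),v)$, $|s|<a$.

\begin{proposition}\label{prop:return}
For almost every $(y'',v)\in(-a,a)^{n-2}\times\rn{n-1}$, the pencil contains finitely many singular lines, and all its other lines are returning.
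\end{proposition}

\begin{proof}
If a line passes through $P$ and leaves it at a point outside $\Lambda$, let $T\ell$ be its reflection in the facet through which it leaves. The map $T$ is injective and is locally induced by an isometry, so it preserves $d\ell$. Let $\mathcal{A}_j$ be the open set of lines that enter through $W$ and whose next $j$ boundary points lie outside $W\cup\Lambda_W$.

The sets $T^j\mathcal{A}_j$, $j\geq0$, are pairwise disjoint. Indeed, suppose that $T^i\ell=T^j\ell'$ with $\ell\in\mathcal{A}_i$, $\ell'\in\mathcal{A}_j$ and $i<j$. Then $T^{j-i}\ell'=\ell$ enters through $W$, contrary to $\ell'\in\mathcal{A}_j$. The lines through $P$ have finite measure, so $\sum_j|\mathcal{A}_j|<\infty$. The set $\bigcap_j\mathcal{A}_j$ of trapped lines is therefore null. By Fubini's theorem it meets almost every pencil in a null set of $s$.

We now count singular lines. For $0<\epsilon<1$, let $\mathcal{N}_\epsilon$ be the set of lines at distance less than $\epsilon$ from $\Lambda_W$. The set $\Lambda_W$ is covered by $O(\epsilon^{2-n})$ balls of radius $\epsilon$, and the lines meeting a ball of radius $2\epsilon$ have measure $O(\epsilon^{n-1})$. Hence $|\mathcal{N}_\epsilon|\leq C\epsilon$. Put
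\begin{equation*}
\mathcal{B}_\epsilon=\bigcup_{j\geq0}\{\ell\in\mathcal{A}_j\,|\,T^j\ell\in\mathcal{N}_\epsilon\}.
\end{equation*}
By disjointness,
\begin{equation}\label{eq:tower}
|\mathcal{B}_\epsilon|\leq\sum_{j\geq0}|T^j\mathcal{A}_j\cap\mathcal{N}_\epsilon|\leq|\mathcal{N}_\epsilon|\leq C\epsilon .
\end{equation}
Let $b_\epsilon(y'',v)$ be the measure of $\{s\,|\,\ell_s\in\mathcal{B}_\epsilon\}$. By \eqref{eq:tower} and Fatou's lemma,
\begin{equation*}
\int\liminf_{k\to\infty}k\,b_{1/k}(y'',v)\,\langle v\rangle^{-n-1}\,dy''\,dv\leq C,
\end{equation*}
so the lower limit is finite for almost every pencil.

Suppose that $\ell_{s_0}$ is singular. Then for some $j$ it lies in $\mathcal{A}_j$ and $T^j\ell_{s_0}$ meets $\Lambda_W$. For $s$ near $s_0$ we have $\ell_s\in\mathcal{A}_j$, and $T^j\ell_s$ is a translate of $T^j\ell_{s_0}$ by a vector of length $|s-s_0|$. Thus, once $\epsilon$ is small, $\ell_s\in\mathcal{B}_\epsilon$ for all $|s-s_0|<\epsilon$. A pencil containing $p$ distinct singular lines therefore has $b_\epsilon\geq2p\epsilon$ for all small $\epsilon$. It follows that almost every pencil has finitely many singular lines.

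Finally, take a pencil with finitely many singular lines and a null set of trapped lines. Let $\Delta$ be one of the open intervals into which the singular parameters divide $(-a,a)$. Suppose that $\ell_s\in\mathcal{A}_j$ for all $s\in\Delta$, as is the case for $j=0$. The point at which $T^j\ell_s$ leaves $P$ is continuous in $s$ and avoids $\Lambda_W$. Since $W$ is open and closed in $\partial P\setminus\Lambda_W$, this point lies in $W$ for all $s\in\Delta$ or for none. In the first case all these lines are returning. In the second they all lie in $\mathcal{A}_{j+1}$. The second case cannot occur for every $j$, because $\Delta$ has positive measure.
\end{proof}

\subsection{A Path that Touches the Support}

\begin{lemma}\label{lemma:touch}
Suppose that $W\cap R=\emptyset$. Let $S\subset\ol P\setminus R$ be a compact set of positive measure such that
\begin{equation}\label{eq:left}
x_1<-a\quad\text{on }S\cap\{x_n=0\}.
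\end{equation}
Then there is a path from $W$ to $\partial P\setminus R$, reflecting only in $R$, whose first line meets $S$ and is a limit of parallel lines that miss $S$. If $n=2$, positive measure may be replaced by $S\cap P\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\widetilde\Lambda$ be the union of the images of $\Lambda_W$ under the countable group generated by the reflections in the facets of $P$. The pencils with given $(y'',v'')$ lie in the two-dimensional plane
\begin{equation*}
\Pi=\{(x_1,\,y''+tv'',\,t)\,|\,x_1,t\in\mathbb{R}\}.
\end{equation*}
We claim that $y''\in(-a,a)^{n-2}$ and $v''$ can be chosen so that
\begin{enumerate}
\item[(i)] $\Pi$ meets $S\cap P$;
\item[(ii)] the conclusion of Proposition \ref{prop:return} holds for almost every $v_1$;
\item[(iii)] $\Pi\cap\widetilde\Lambda$ is countable.
\end{enumerate}
For $n=2$ we have $\Pi=\rn{2}$, and all three hold. Let $n\geq3$. For fixed $y''$, the map $(x_1,v'',t)\mapsto(x_1,y''+tv'',t)$ is a diffeomorphism of the upper half space, so (i) holds for a set of $v''$ of positive measure. Property (ii) holds for almost every $(y'',v'')$ by Fubini's theorem.

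For (iii), note that $\widetilde\Lambda$ lies in countably many affine subspaces $Y$ of dimension $n-2$. Project along $e_1$ to $\rn{n-1}$, so that $\Pi$ becomes the line $\{(y''+tv'',t)\}$. If $Y$ is parallel to $e_1$, its image has codimension two, and almost every line misses it. Otherwise $Y$ projects injectively onto a hyperplane, which almost every line meets at most once. This proves (iii) for almost every $(y'',v'')$, and the claim follows.

Fix such a plane and define
\begin{equation*}
h(v_1)=\max_{x\in S\cap\Pi}(x_1-v_1x_n).
\end{equation*}
This function is continuous. By (i) it tends to $+\infty$ as $v_1\to-\infty$. By \eqref{eq:left} and compactness it is less than $-a$ for large $v_1$. So $V=\{v_1\,|\,|h(v_1)|<a\}$ is open and nonempty. For $v_1\in V$, let $\lambda(v_1)$ be the line with $s=h(v_1)$ in the pencil $(y'',v_1,v'')$. It meets $S$, while the lines of that pencil with $s>h(v_1)$ do not.

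If some $\lambda(v_1)$ leaves $P$ at a point of $S$, that point is not in $R$, and the chord itself is the required path. Assume that this does not happen. If $\lambda(v_1)$ is singular, unfolding shows that it contains a point $q\in\Pi\cap\widetilde\Lambda$ at or beyond its exit from $P$. In particular $q\notin S$.

A point $q\in\Pi\setminus S$ lies on at most two of the lines $\lambda(v_1)$. To see this, suppose that $h(v_1)=q_1-v_1q_n$ for three values $v^-<v^0<v^+$, and take $x\in S\cap\lambda(v^0)$. The affine function $v_1\mapsto(x_1-q_1)-v_1(x_n-q_n)$ vanishes at $v^0$ and is nonpositive at $v^\pm$. It therefore vanishes identically, and $q=x\in S$, a contradiction.

By (iii), only countably many of the lines $\lambda(v_1)$ are singular. By (ii), $\lambda(v_1)$ is then returning for almost every $v_1\in V$. Take one such line, and stop its trajectory when it next meets $\partial P\setminus R$. This happens no later than its return to $W$.
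\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:injective}]
(a) Suppose that $f\neq0$. Then $S=\supp f$ is a compact subset of $\ol P\setminus R$ of positive measure.

We first check that $S$ contains no vertex of $P$. If it did, we could choose coordinates in which this vertex is $0$ and $\ol P\setminus\{0\}\subset\{x_1<0\}$. Lines near the $x_n$-axis meet $\ol P$ only near $0$, hence away from $R$. By Lemma \ref{lemma:concat} with $m=0$, the attenuated integral of $f$ vanishes on almost all of them. Measuring the attenuation from $x_n=0$ makes the weight analytic, and Theorem \ref{known:A} gives $(0,e_1)\notin\WF(f)$. This contradicts Theorem \ref{known:B} with $\phi=x_1$.

Next we choose the window. Take a closed facet $P'$ that is not contained in $R$. If $S\cap P'=\emptyset$, any window in $P'\setminus R$ satisfies \eqref{eq:left}. Otherwise choose the coordinate $x_1$ so that its maximum over $P'$ is attained only at a vertex. Let $z$ maximize $x_1$ over $S\cap P'$. Since $z$ is not that vertex and $z\notin R$, there are relative interior points of $P'$ outside $R$ with $x_1>z_1$. A small window centered at one of them misses $R$ and satisfies \eqref{eq:left}.

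Lemma \ref{lemma:touch} now provides a path with no reflection point in $S$, whose first line meets $S$ and is a limit of parallel lines missing $S$. By \eqref{eq:Jbound}, $Jf=0$ on a beam about this path. This contradicts Lemma \ref{lemma:shadow}.

(b) Suppose that for every $M$ there is a nonzero $f^M\in L^1(K)$ whose transform vanishes on $\Gamma^M$. Along a subsequence, the supports $S_M$ converge in the Hausdorff metric to a nonempty compact set $S\subset K$. Fix any window disjoint from $R$; condition \eqref{eq:left} is vacuous. The proof of Lemma \ref{lemma:touch} gives a $v_1$ such that $\ell(h(v_1),v_1)$ lies in a beam $\mathcal{U}$, say with $m$ reflections. Define $h_M$ from $S_M$ as $h$ was defined from $S$. Then $h_M(v_1)\to h(v_1)$, so $\ell(h_M(v_1),v_1)\in\mathcal{U}$ for some $M\geq m$. This line meets $S_M$, the parallel lines with larger $s$ do not, and $Jf^M=0$ on $\mathcal{U}$. This again contradicts Lemma \ref{lemma:shadow}.
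\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
For compact $K\subset\Omega$ and $k\in\mathbb{N}$, let $\mathcal{C}_{K,k}$ be the set of continuous $\sigma$ for which some $f\in L^2(K)$ satisfies $\|f\|_{L^2}\leq k$, $\|f\|_{H^{-1}}=1$ and $I_{\sigma,E}f=0$. This set is closed. Indeed, if $\sigma_i\to\sigma$ with $\sigma_i\in\mathcal{C}_{K,k}$, a subsequence of the corresponding functions converges weakly in $L^2$ and strongly in $H^{-1}$. Its limit is annihilated by $I_{\sigma,E}$ on each $\Gamma^M$, by the norm continuity noted after \eqref{eq:chords}. By Theorem \ref{thm:injective}, $\mathcal{C}_{K,k}$ contains no polynomial, so it is nowhere dense. Apply Baire's theorem as $k$ runs over $\mathbb{N}$ and $K$ over an exhaustion of $\Omega$.
\end{proof}

\section{Stability \label{sec:stability}}

In this section $n\geq3$, the boundary $\partial\Omega$ is $C^1$, and $P$ is chosen for $\sigma_0$. We write $\|\cdot\|_s$ for the $H^s$ norm. A point of $\ol\Omega\cap\Lambda$ would lie on two supporting hyperplanes of $\Omega$, so
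\begin{equation}\label{eq:noedges}
\ol\Omega\cap\Lambda=\emptyset .
\end{equation}
We follow the scheme of \cite{FSU,Hflat}: an elliptic estimate with a compact error, removal of the error by injectivity, and a perturbation argument. The first step is the following.

\begin{proposition}\label{prop:apriori}
There are $M$ and $C$ with these properties.
\begin{enumerate}
\item[(a)] For every $x\in P\cap\ol\Omega$ and $\xi\neq0$, some path with at most $M$ reflections and with endpoints in $\partial P\setminus\ol\Omega$ passes through $x$ orthogonally to $\xi$.
\item[(b)] For all $f\in L^2(\Omega)$,
\begin{equation}\label{eq:apriori}
\|f\|_{-1/2}\leq C\|I_{\sigma_0,E}f\|_{L^2(\Gamma^M)}+C\|f\|_{-1}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The Normal Operator for Rough Weights}

The support of $f$ may now reach the mirrors, where the unfolded weight is not smooth. We therefore need estimates that only differentiate the weight along lines. The first is the dual form of the velocity averaging lemma of Golse, Lions, Perthame, and Sentis \cite{GLPS}, and we include its short proof.

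\begin{lemma}\label{lemma:average}
Suppose that $w$ and $\theta\cdot\nabla_xw$ belong to $L^\infty(\rn{n}\times\sph)$, and that $w=0$ for $|x|>\rho$. Then for $\mu\geq1$ and $F\in L^2(\rn{n})$,
\begin{equation*}
\|X_wF\|_{L^2}^2\leq C_\rho\big(\mu\|w\|_\infty^2+\mu^{-1}\|\theta\cdot\nabla_xw\|_\infty^2\big)\|F\|_{-1/2}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
For $\varphi\in L^2(d\ell)$ we have $X_w^*\varphi=\int u\,d\theta$, where $u(x,\theta)=\ol{w(x,\theta)}\,\varphi(x+\mathbb{R}\theta)$. Since the second factor is constant along lines,
\begin{equation*}
\|u\|_{L^2}^2\leq2\rho\|w\|_\infty^2\|\varphi\|^2_{L^2},\qquad
\|\theta\cdot\nabla_xu\|_{L^2}^2\leq2\rho\|\theta\cdot\nabla_xw\|_\infty^2\|\varphi\|^2_{L^2}.
\end{equation*}
Let $\mathcal{F}$ be the Fourier transform in $x$. From $\int_{\sph}(\mu^2+(\theta\cdot\xi)^2)^{-1}d\theta\leq C\mu^{-1}\langle\xi\rangle^{-1}$ and the Cauchy--Schwarz inequality,
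\begin{equation*}
\langle\xi\rangle\Big|\int\mathcal{F}u(\xi,\theta)\,d\theta\Big|^2\leq C\int\big(\mu+\mu^{-1}(\theta\cdot\xi)^2\big)|\mathcal{F}u(\xi,\theta)|^2\,d\theta .
\end{equation*}
Integration in $\xi$ bounds $X_w^*:L^2\to H^{1/2}$, and the lemma follows by duality.
\end{proof}

\begin{lemma}\label{lemma:elliptic}
Let $w$ be as in Lemma \ref{lemma:average} and also continuous. Suppose that $w(x_0,\theta_0)\neq0$ and $0\neq\xi_0\perp\theta_0$. Then there are a constant $C$ and a pseudodifferential operator $A$ of order $0$, elliptic at $(x_0,\xi_0)$, such that for every $\epsilon>0$ and all $F\in L^2(\rn{n})$,
\begin{equation*}
\|AF\|_{-1/2}\leq C\|X_wF\|_{L^2}+\epsilon\|F\|_{-1/2}+C_\epsilon\|F\|_{-1}.
\end{equation*}
The kernel of $A$ may be supported in any given neighborhood of $(x_0,x_0)$.
\end{lemma}

\begin{proof}
Mollify $w$ in $x$. This does not increase $\|\theta\cdot\nabla_xw\|_\infty$, and it makes $\nabla_xw$ continuous. Then mollify in $\theta$ on a much smaller scale. We obtain smooth weights $w_k\to w$ uniformly, with supports in a fixed compact set and with $\theta\cdot\nabla_xw_k$ uniformly bounded. Lemma \ref{lemma:average}, with $\mu$ large, shows that $X_{w_k}\to X_w$ in norm as operators $H^{-1/2}\to L^2$.

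By \cite[Lemma 2]{FSU}, $X_{w_k}^*X_{w_k}$ is a classical pseudodifferential operator of order $-1$ with principal symbol
\begin{equation*}
2\pi|\xi|^{-1}\int_{\sph\cap\xi^\perp}|w_k(x,\theta)|^2\,d\theta .
\end{equation*}
For large $k$ this is at least $c|\xi|^{-1}$ on a conic neighborhood of $(x_0,\xi_0)$, where $c>0$ and the neighborhood are independent of $k$. Choose a classical $A$ whose principal symbol is supported there, is bounded by $1$, and is nonzero at $(x_0,\xi_0)$. Then $X_{w_k}^*X_{w_k}-cA^*\langle D\rangle^{-1}A$ has order $-1$, compactly supported kernel, and nonnegative principal symbol. The sharp G{\aa}rding inequality \cite[Theorem 18.1.14]{hormander} bounds its quadratic form from below by $-C_k\|F\|_{-1}^2$. That is,
\begin{equation*}
c\|AF\|_{-1/2}^2\leq\|X_{w_k}F\|_{L^2}^2+C_k\|F\|_{-1}^2 .
\end{equation*}
Now take $k$ large, depending on $\epsilon$.
\end{proof}

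\subsection{Covering All Covectors on the Doubled Domain}

Doubling, as in \cite{Irefl}, lets us treat the mirrors as interior points. Glue two copies of $\ol P\setminus\Lambda$ along their open facets. The result $\wh P$ is a flat, incomplete Riemannian manifold without boundary, with a folding map $\pi:\wh P\to\ol P$. The open facets are disjoint, closed, totally geodesic hypersurfaces of $\wh P$. A geodesic either lies in one of them, or crosses them transversally and projects to a billiard trajectory. By \eqref{eq:noedges}, $\wh\Omega=\pi^{-1}(\ol\Omega)$ is compact.

For $f\in L^2(\Omega)$ put $\wh f=f\circ\pi$, and define its Sobolev norms using finitely many Euclidean charts covering $\wh\Omega$. Then
\begin{equation}\label{eq:norms}
\|\wh f\|_s\leq C\|f\|_s\quad(s=-\tfrac12,-1),\qquad\|f\|_{-1/2}\leq C\|\wh f\|_{-1/2}.
\end{equation}
The first bound holds because in a small chart $\wh f$ is either $f$ or the sum of $f$ and its mirror image. For the second, use $2\int f\phi=\int\wh f\,(\phi\circ\pi)$. The map $\phi\mapsto\phi\circ\pi$ is locally bounded on $L^2$ and on $H^1$, and so on $H^{1/2}$ by interpolation.

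Trajectories that stay away from the edges of a polytope are known to be exceptional \cite{GKT,CGM}. We need only the following elementary form of this fact.

\begin{lemma}\label{lemma:fan}
For each $z\in\wh\Omega$ and each nonzero covector $\xi$ at $z$, there is a geodesic segment through $z$, orthogonal to $\xi$, with both endpoints outside $\wh\Omega$.
\end{lemma}

\begin{proof}
Since $n\geq3$, there is a great circle of unit vectors at $z$ orthogonal to $\xi$. Let $\mathcal{O}$ be the open subset of this circle consisting of the directions whose forward geodesic leaves $\wh\Omega$. It suffices to show that $\mathcal{O}$ is dense, for then it meets $-\mathcal{O}$.

A geodesic that stays in the compact set $\wh\Omega$ exists for all positive time. So if an open arc missed $\mathcal{O}$, the domain of the local isometry $\exp_z$ would contain an infinite planar sector. The sector contains a disc of radius $4d$, where $d=\operatorname{diam}P$. Every geodesic of length $d$ meets a facet, so some point within distance $d$ of the center is mapped into a facet. At that point some direction in the disc is mapped to a direction tangent to the facet, because the disc has dimension two. The segment of length $2d$ in this direction lies in the disc. Its image is a geodesic tangent to the facet, hence contained in it. This is impossible, since the facet has diameter at most $d$.
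\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\gamma:[0,L]\to\wh P$ be a geodesic from Lemma \ref{lemma:fan}. For small $r>0$, the exponential map at $\gamma(0)$ gives a local isometry
\begin{equation*}
\Phi:Z=\{|x'|<r,\ -r<x_n<L+r\}\to\wh P,\qquad\Phi(0,t)=\gamma(t),
\end{equation*}
which takes the ends $x_n\leq r$ and $x_n\geq L-r$ outside $\wh\Omega$. After decreasing $r$, the preimage of the facets consists of finitely many disjoint hyperplane sections of $Z$, say $m$ of them. On each of the remaining cells, $\pi\circ\Phi$ is the restriction of an isometry of $\rn{n}$. If a line near the axis lies in none of these hyperplanes, then $\pi\circ\Phi$ maps its part in $0\leq x_n\leq L$ to a path with at most $m$ reflections.

Let $\widetilde\sigma$ be the pullback of $\sigma_0$ under $\pi\circ\Phi$. Take a smooth cutoff $\alpha(\ell)$ that equals $1$ at the axis and is supported close to it, and take $\beta\in C_0^\infty(0,L)$ equal to $1$ on $[r,L-r]$. Define
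\begin{equation*}
w(x,\theta)=\alpha(x+\mathbb{R}\theta)\,\beta(x_n)\exp\Big(-\int_0^{x_n/\theta_n}\widetilde\sigma(x-\tau\theta,\theta)\,d\tau\Big).
\end{equation*}
Both $w$ and $\theta\cdot\nabla_xw$ are bounded. The function $\widetilde\sigma$ extends continuously to every $(x,\theta)$ except those where $x$ is on one of the hyperplanes and $\theta$ is transversal to it. Each line has at most $m$ such points, so $w$ is continuous by dominated convergence.

Let $F=\psi\cdot(\wh f\circ\Phi)$, where $\psi\in C_0^\infty(Z)$ equals $1$ near the spatial support of $w$. For almost every $\ell$, $X_wF(\ell)$ is $\alpha(\ell)$ times the attenuated integral of $f$ over the corresponding path. Lemma \ref{lemma:concat} and \eqref{eq:norms} give
\begin{equation}\label{eq:tube}
\|X_wF\|_{L^2}\leq C\|I_{\sigma_0,E}f\|_{L^2(\Gamma^m)},\qquad\|F\|_s\leq C\|f\|_s\quad(s=-\tfrac12,-1).
\end{equation}

Say that this tube \emph{sees} the image under $\Phi$ of a covector $(x,\xi)$ if $w(x,\theta)\neq0$ for some $\theta\perp\xi$. The covectors seen by a tube form an open set. By Lemma \ref{lemma:fan} and compactness, finitely many tubes see all unit covectors over $\wh\Omega$. Let $M$ be the largest of their numbers $m$.

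If $x\in P\cap\ol\Omega$ and $\xi\neq0$, one of the tubes gives a trajectory through $x$, orthogonal to $\xi$, that leaves $\ol\Omega$ in both directions after at most $M$ reflections in all. In each direction, follow it until it first leaves $\ol\Omega$ and then continue straight to $\partial P$. By convexity the endpoint is outside $\ol\Omega$. This proves (a).

For (b), apply Lemma \ref{lemma:elliptic} at each unit covector over $\wh\Omega$, in a tube that sees it. Choose the kernel of $A$ to be supported where $\Phi$ is a chart and $\psi=1$, so that $A$ may be regarded as acting on $\wh f$. By compactness, finitely many of these operators $A_k$ have no common characteristic point over $\wh\Omega$. The elliptic estimate, together with \eqref{eq:norms} and \eqref{eq:tube}, yields
\begin{align*}
\|f\|_{-1/2}&\leq C\sum_k\|A_k\wh f\|_{-1/2}+C\|\wh f\|_{-1}\\
&\leq C\|I_{\sigma_0,E}f\|_{L^2(\Gamma^M)}+C\epsilon\|f\|_{-1/2}+C_\epsilon\|f\|_{-1},
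\end{align*}
with $C$ independent of $\epsilon$. For small $\epsilon$ the middle term can be absorbed.
\end{proof}

\subsection{Removing the Error Term and Perturbing $\sigma$}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Take $M$ from Proposition \ref{prop:apriori}. Suppose that a distribution $f$ is supported in $\ol\Omega$ and satisfies $Jf=0$ on every beam with at most $M$ reflections. By Propositions \ref{prop:microlocal} and \ref{prop:apriori}(a), $f$ is analytic in $P$. It vanishes on the open set $P\setminus\ol\Omega$, which is nonempty by \eqref{eq:noedges}. Hence $f=0$ in $P$. In view of \eqref{eq:Jbound}, this proves (a).

Suppose that the lower bound in \eqref{eq:stability} fails for $\sigma=\sigma_0$. Then there are $f^k\in L^2(\Omega)$ with $\|f^k\|_{-1/2}=1$ and $\|I_{\sigma_0,E}f^k\|_{L^2(\Gamma^M)}\to0$. A subsequence converges in $H^{-1}$. By \eqref{eq:apriori}, applied to differences, it also converges in $H^{-1/2}$. The limit $f$ has norm $1$ and is supported in $\ol\Omega$. By \eqref{eq:Jbound} and the continuity of $J$, we have $Jf=0$ on every beam with at most $M$ reflections.

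The first paragraph now shows that $\supp f\subset\partial P\cap\ol\Omega$. By \eqref{eq:noedges}, this set lies locally in a hyperplane. The Fourier transform of a compactly supported distribution carried by $\{x_n=0\}$ is a polynomial in $\xi_n$, and no nonzero polynomial is square integrable against $\langle\xi\rangle^{-1}d\xi_n$. Since $f\in H^{-1/2}$, a partition of unity gives $f=0$, a contradiction. So the lower bound holds for $\sigma_0$.

It remains to perturb $\sigma_0$. In \eqref{eq:chords}, the derivative $\theta\cdot\nabla_x$ of the exponent of $w_\sigma$ is $-1_\Omega\sigma$. Hence $w_\sigma$, $\theta\cdot\nabla_xw_\sigma$ and $c_0,\dots,c_M$ are locally Lipschitz functions of $\sigma\in L^\infty$, with values in $L^\infty$. Lemma \ref{lemma:average} with $\mu=1$ gives the upper bound in \eqref{eq:stability}. For $\|\sigma-\sigma_0\|_\infty\leq\delta\leq1$ it also gives
\begin{equation*}
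\|(I_{\sigma,E}-I_{\sigma_0,E})f\|_{L^2(\Gamma^M)}\leq C\delta\|f\|_{-1/2}.
\end{equation*}
The lower bound therefore persists when $\delta$ is small.
\end{proof}

\section{Conclusion \label{sec:conclusion}}

For a convex domain with flat mirrors and analytic attenuation, uniqueness for functions that vanish near the mirrors does not depend on the size or position of $E$. What replaces visibility is the estimate \eqref{eq:tower}, which holds whatever the angles of the polytope. In dimension $n\geq3$ a $C^1$ boundary is enough for stability on the whole domain.

Several questions are not settled here. We do not know whether Theorem \ref{thm:injective}(b) holds for polytopes in higher dimensions, or whether Theorem \ref{thm:injective}(a) holds for every smooth attenuation. Convexity is used to reach the support with the first chord of a ray, so nonconvex polygons need a further idea. It would also be interesting to know whether, for $\sigma=0$, the kernel in a polygon is generated by functions like that of Example \ref{ex:kernel}, carried by bands of periodic trajectories that avoid $E$.

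\end{document}
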